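# Geometric Packing under Non-uniform Constraints: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Har-Peled and Raichel gave an LP-based approximation algorithm for maximum weight packing in hypergraphs with arbitrary capacities and bounded growth. We prove their theorem in about a page. The algorithm samples from the LP solution and accepts the sampled vertices greedily, heaviest first. For unit capacities this rule was already known to work. We show that it works in general, so the vertex ordering that the original proof constructs and then estimates by simulation is unnecessary. The only probabilistic inequality we use is Markov's. The proof gives an explicit constant and removes one of the two growth hypotheses.

## 1 Introduction

**Motivation and examples.** Suppose a town is offered a list of sites for wind turbines. Each site has a profit and a zone in which its noise is heard. Each household tolerates some number of audible turbines, and this number varies between households. Choosing the most profitable acceptable set of sites is a geometric packing problem with non-uniform constraints. When every household tolerates one turbine, it is the discrete independent set problem.

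### Modeling

Make each site a vertex, and let each household contribute a hyperedge consisting of the sites it can hear. This gives an instance of the following problem.

**Problem 1.1 (Hypergraph packing).** The input is a hypergraph $G=(V,E)$, a weight $w_v>0$ for each vertex, and an integer capacity $\operatorname{cap}(f)\ge1$ for each hyperedge. A set $X\subseteq V$ is *feasible* if $|X\cap f|\le \operatorname{cap}(f)$ for all $f\in E$. The goal is to find a feasible set of maximum weight $w(X)=\sum_{v\in X}w_v$.

Geometric instances often have *bounded growth*: on any $t$ vertices, the hyperedges cut out at most $2^{O(k)}t\gamma(t)$ different sets of size $k+1$, for a slowly growing function $\gamma$. The main theorem of Ene, Har-Peled and Raichel [EHR17] gives an $O(\gamma(\mathcal E)^{1/\nu})$-approximation for such instances. Here $\nu$ is the smallest capacity and $\mathcal E$ is the total mass of the LP solution.

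### Our results

We reprove this theorem for arbitrary weights, capacities and $\gamma$; see Theorem 3.4. The proof is self-contained and has three by-products.

- **An explicit ratio.** If the growth bound is $C^kt\gamma(t)$, the ratio is $96\,C\,\gamma(\mathcal E)^{1/\nu}$.
- **A weaker hypothesis.** The doubling condition assumed in [EHR17] is not needed.
- **Fast rounding.** Once the LP is solved, the algorithm sorts the sample and scans it once.

**Main technical contribution.** The proof in [EHR17] has four stages:

1. It bounds the expected number of capacity violations by random sampling, using a Chernoff bound and the doubling condition to control oversized samples.
2. It defines the *resistance* of a vertex, and shows that every vertex set has a member of low resistance.
3. It orders the vertices by repeatedly extracting such a member, and analyzes rounding in that order.
4. Direct evaluation of resistance takes time exponential in the largest capacity, so it replaces that evaluation by Monte Carlo estimation.

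We replace stages 2–4 by sorting by weight. The analysis then reduces to counting violations among the vertices above a weight threshold, and these violations are never computed. In stage 1 we simply discard a sample that has more than $\mathcal E$ vertices. Removing vertices cannot make a sample oversized, so the sampling argument survives this step (Lemma 3.1). The growth bound is then applied only to sets of size at most $\mathcal E$, and no tail estimate is needed.

**Previous work.** Rounding a packing LP by sampling and alteration is a standard method; see Srinivasan [Sri01]. Chan and Har-Peled [CH09, CH12] applied it to independent sets of regions with low union complexity, using the sampling technique of Clarkson and Shor [CS89]. The notion of a conflict, and the use of that technique for general capacities, come from [EHR17]. Bounded growth is a variant of shallow-cell complexity [CGKS12].

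Sorting by weight and integrating over thresholds is also not our idea. The closest earlier argument is in an appendix of Bhore, Chan and Manurangsi [BCM26]. They use it for unit capacities and linear growth, and trace it to the conference paper [CH09]. Dharangutte, Gao, Huang and Yu [DGHY25] use the same rounding to pack disjoint districts. In those settings all conflicts are pairs. What we add is the treatment of all capacities at once, together with the size-capped sample that handles arbitrary $\gamma$. We know of no earlier proof of the full theorem other than that of [EHR17].

**Organization.** Section 2 sets up the LP and the growth condition. Section 3 contains the algorithm and the whole proof. Section 4 records two consequences, and Section 5 concludes.

## 2 Preliminaries

Let $n=|V|$, let $\mathrm{opt}$ be the maximum weight of a feasible set, and let $\nu=\min_{f\in E}\operatorname{cap}(f)$.

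### 2.1 The LP relaxation

Fix an optimal solution $x$ of the linear program

$$
\max \sum_{v\in V} w_vx_v
\quad\text{subject to}\quad
\sum_{v\in f}x_v\le \operatorname{cap}(f)\ \ (f\in E),
\qquad 0\le x_v\le1\ \ (v\in V).
$$

Its value is $\mathrm{opt}_{\rm LP}\ge\mathrm{opt}$, and its *energy* is $\mathcal E=\sum_v x_v$. Every single vertex is feasible, so $\max_v w_v\le \mathrm{opt}_{\rm LP}\le\mathcal E\max_v w_v$. Hence $\mathcal E\ge1$.

### 2.2 Bounded growth

A *trace* on $X\subseteq V$ is a set of the form $f\cap X$ with $f\in E$. Let $T_k(X)$ be the number of distinct traces on $X$ of size $k+1$.

**Definition 2.1.** The hypergraph $G$ has *bounded growth* if there are a constant $C\ge1$ and a non-decreasing function $\gamma\ge1$ such that

$$
T_k(X)\le C^k\,|X|\,\gamma(|X|)\qquad\text{for all } k\ge1 \text{ and all nonempty } X\subseteq V .
$$

This is the condition $F_k(t)\le 2^{O(k)}t\gamma(t)$ of [EHR17], where $F_k(t)=\max_{|X|\le t}T_k(X)$. That paper also assumes $F_k(2t)=O(F_k(t))$, which we do not.

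Put $\lambda=C\gamma(\mathcal E)^{1/\nu}\ge1$. For $k\ge\nu$ we have $C^k\gamma(\mathcal E)\le\lambda^k$, and therefore

$$
T_k(X)\le\lambda^k|X|\qquad\text{whenever } k\ge\nu \text{ and } |X|\le\mathcal E. \tag{1}
$$

This is the only consequence of bounded growth that we use.

## 3 Approximate packing for hypergraphs

### 3.1 The algorithm

Fix any $\Delta\ge24\lambda$.

1. **Selection.** Select each vertex $v$ independently with probability $x_v/\Delta$.
2. **Alteration.** Scan the selected vertices from heaviest to lightest, breaking ties arbitrarily. Accept a vertex if the accepted set remains feasible, and reject it otherwise. Output the accepted set.

### 3.2 Analysis

Let $p=4/\Delta\le 1/(6\lambda)$. The selection can be carried out in two rounds. First put each vertex $v$ into a set $Q$ independently with probability $x_v/4$. Then keep each vertex of $Q$ independently with probability $p$.

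Between the two rounds, we insert a step that replaces $Q$ by

$$
R=\begin{cases}Q&\text{if } |Q|\le\mathcal E,\\ \emptyset&\text{otherwise.}\end{cases}
$$

For each outcome of the coins, this step either changes nothing or makes the output empty. It therefore suffices to analyze the modified algorithm. Let $S\subseteq R$ be the set kept in its second round, and let $O\subseteq S$ be its output. For every $h\subseteq V$,

$$
\Pr[h\subseteq S]=p^{|h|}\Pr[h\subseteq R]. \tag{2}
$$

#### 3.2.1 Capping the sample is harmless

**Lemma 3.1.**

(A) For every vertex $v$, we have $\Pr[v\in R]\ge x_v/8$.

(B) For every hyperedge $f$ and every nonempty $h\subseteq f$, we have $\Pr[R\cap f=h]\ge2^{-\operatorname{cap}(f)}\Pr[h\subseteq R]$.

*Proof.* (A) Since $\mathcal E\ge 1$, we have $\lfloor\mathcal E\rfloor\ge\mathcal E/2$. The expected size of $Q\setminus\{v\}$ is at most $\mathcal E/4$. By Markov's inequality, $|Q\setminus\{v\}|\le\lfloor\mathcal E\rfloor-1$ with probability at least $1/2$. This event is independent of the event $v\in Q$, and together they imply $v\in R$.

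(B) Let $D=f\setminus h$, and consider the events

$$
A=\{\,h\subseteq Q \text{ and } |Q\setminus D|\le\mathcal E\,\},
\qquad
B=\{\,Q\cap D=\emptyset\,\}.
$$

They are independent, because $A$ depends only on the coins outside $D$. If both occur, then $R=Q$ and $R\cap f=h$. Also, $h\subseteq R$ implies $A$. Finally, $1-z/4\ge2^{-z}$ for $z\in[0,1]$, so the LP constraint of $f$ gives

$$
\Pr[B]=\prod_{u\in D}(1-x_u/4)\ge2^{-\sum_{u\in D}x_u}\ge2^{-\operatorname{cap}(f)}.
$$

Thus $\Pr[R\cap f=h]\ge\Pr[B]\Pr[A]\ge2^{-\operatorname{cap}(f)}\Pr[h\subseteq R]$. ∎

#### 3.2.2 Conflicts are rare

A *$k$-conflict* is a set of $k+1$ vertices contained in a hyperedge of capacity $k$. A *conflict* is a $k$-conflict for some $k$, and necessarily $k\ge\nu\ge1$.

**Lemma 3.2.** For every fixed $U\subseteq V$, the expected number of conflicts contained in $S\cap U$ is at most $\frac12\,\mathbb E|S\cap U|$.

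*Proof.* Fix $k\ge\nu$, and let $\mathcal H_k$ be the set of $k$-conflicts contained in $U$. For each $h\in\mathcal H_k$, choose a hyperedge $f_h\supseteq h$ of capacity $k$. If $R\cap f_h=h$, then $h$ is a trace on $R\cap U$ of size $k+1$. So at most $T_k(R\cap U)$ members of $\mathcal H_k$ satisfy $R\cap f_h=h$.

We always have $|R\cap U|\le\mathcal E$. Hence Lemma 3.1(B) and (1) give

$$
\sum_{h\in\mathcal H_k}\Pr[h\subseteq R]
\le2^k\,\mathbb E\,T_k(R\cap U)
\le(2\lambda)^k\,\mathbb E|R\cap U|.
$$

Multiply by $p^{k+1}$, and apply (2) to both sides:

$$
\sum_{h\in\mathcal H_k}\Pr[h\subseteq S]
\le(2\lambda p)^k\,\mathbb E|S\cap U|
\le3^{-k}\,\mathbb E|S\cap U|.
$$

Summing over $k$ proves the lemma, since $\sum_{k\ge1}3^{-k}=1/2$. ∎

#### 3.2.3 Half of the weight survives

**Lemma 3.3.** $\mathbb E\,w(O)\ge\frac12\,\mathbb E\,w(S)$.

*Proof.* For $\tau\ge0$, let $U_\tau=\{v\in V: w_v>\tau\}$. Suppose that $v\in S\cap U_\tau$ is rejected. Then some hyperedge $f\ni v$ already contains $\operatorname{cap}(f)$ accepted vertices, each at least as heavy as $v$. Together with $v$, they form a conflict inside $S\cap U_\tau$.

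The vertex $v$ is the last one scanned in this conflict, so different rejected vertices give different conflicts. By Lemma 3.2,

$$
\mathbb E|O\cap U_\tau|\ge\tfrac12\,\mathbb E|S\cap U_\tau|.
$$

Now integrate over $\tau$, using $w(X)=\int_0^\infty|X\cap U_\tau|\,d\tau$. ∎

### 3.3 The result

**Theorem 3.4** (the main theorem of [EHR17], without the doubling condition). *Let $G=(V,E)$ be an instance of hypergraph packing with $|E|$ polynomial in $|V|$, and suppose that $G$ has bounded growth. There is a randomized polynomial-time algorithm whose output is always feasible and has expected weight at least*

$$
\frac{\mathrm{opt}_{\rm LP}}{96\,C\,\gamma(\mathcal E)^{1/\nu}}
=\Omega\!\left(\frac{\mathrm{opt}}{\gamma(\mathcal E)^{1/\nu}}\right),
$$

*where $\mathcal E$ is the energy of the LP solution and $\nu$ is the minimum capacity.*

*Proof.* Solve the LP and run the algorithm of Section 3.1. Its output is feasible by construction. By Lemma 3.3, equation (2) and Lemma 3.1(A), its expected weight is at least

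$$
\frac12\,\mathbb E\,w(S)
=\frac p2\sum_{v}w_v\Pr[v\in R]
\ge\frac p{16}\sum_v w_vx_v
=\frac{\mathrm{opt}_{\rm LP}}{4\Delta}. \tag{3}
$$

Taking $\Delta=24\lambda$ gives the stated bound.

The LP has polynomial size. With one counter per hyperedge, the rounding takes $O\big(n\log n+\sum_{f\in E}|f|\big)$ time, whatever the capacities are. ∎

**Remark 3.5.** The algorithm need not know $C$ or $\gamma$. Run it for $\Delta=2,4,\dots,2^{\lceil\log_2n\rceil}$, and return the best of these outputs and the heaviest single vertex. If $24\lambda\le n$, some run has $24\lambda\le\Delta<48\lambda$, and (3) loses only another factor of two. Otherwise, the heaviest vertex has weight at least $\mathrm{opt}_{\rm LP}/n>\mathrm{opt}_{\rm LP}/(24\lambda)$.

## 4 Applications

The results that [EHR17] deduces from the statement of its main theorem follow in the same way from Theorem 3.4. We mention two.

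**Packing disks.** Take weighted disks as vertices, and let each point with a capacity define the hyperedge of disks containing it. The union of $t$ disks has $O(t)$ boundary arcs [KLPS86]. By the Clarkson–Shor bound [CS89], their arrangement has $O(kt)$ faces of depth at most $k+1$. So Definition 2.1 holds with $\gamma=1$, and Theorem 3.4 gives a constant-factor approximation for arbitrary weights and capacities.

**Bi-criteria approximation.** Fix an integer $\phi\ge1$, and raise every capacity below $\phi$ to $\phi$. The traces do not change, and $x$ remains feasible. Section 3 uses only that $x$ is feasible and that $\mathcal E\ge1$. Rounding $x$ therefore gives a set of expected weight $\Omega(\mathrm{opt}/\gamma(\mathcal E)^{1/\phi})$ that has at most $\max(\phi,\operatorname{cap}(f))$ vertices in each hyperedge $f$.

## 5 Conclusions

The packing theorem for hypergraphs of bounded growth follows from one count of conflicts, applied at every weight threshold.

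The guarantee concerns total weight, which is what the theorem asserts. It does not hold vertex by vertex: the center of a large star is almost always rejected if it is the lightest vertex. The resistance ordering of [EHR17] does give a guarantee for each vertex. That paper uses it in a separate extension to submodular objectives, which we have not reproved here.
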